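\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\intvl}{\mathrm{I}}
\newcommand{\Sphere}{\mathbb{S}^3}
\newcommand{\nhd}{\mathcal{N}}
\DeclareMathOperator{\ms}{MS}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Int}{int}

\begin{document}
\title{A characterisation of links with locally infinite Kakimizu complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every non-split oriented link, we give a necessary and sufficient condition for the Kakimizu complex to be locally infinite at a given vertex. The Seifert surface must be disjoint from an incompressible torus on which slopes determined by the two sides agree. For connected Seifert surfaces this sharpens a necessary condition of Banks to a characterisation. We also show that her condition fails for some links with disconnected Seifert surfaces, and decide which twisted Whitehead doubles have locally infinite Kakimizu complexes.
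\end{abstract}

\section{Introduction}

Let $L$ be a non-split, oriented link in $\Sphere$, with exterior $E=\Sphere\setminus\Int\nhd(L)$. A Seifert surface for $L$ may be disconnected, but has no closed components. We view it as properly embedded in $E$, and call it \textit{taut} (or of minimal genus) if its Euler characteristic is as large as possible. Write $\lk\colon\pi_1(E)\to\mathbb{Z}$ for linking number with $L$, and $\widetilde{E}$ for the corresponding infinite cyclic cover.

\begin{definition}[\cite{Kak}, \cite{PS}]\label{msdefn}
The \textit{Kakimizu complex} $\ms(L)$ is the flag complex with a vertex for each isotopy class of taut Seifert surfaces for $L$. Distinct vertices are adjacent if they have disjoint representatives $R,R'$ such that a lift of $E\setminus R'$ to $\widetilde{E}$ meets exactly two lifts of $E\setminus R$.
\end{definition}

The condition on lifts was added by Przytycki and Schultens, and is automatic for connected surfaces. All our results hold with or without it.

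The complex $\ms(L)$ is connected (\cite{Kak} Theorem A), and in fact contractible (\cite{PS} Theorem 1.1). It is \textit{locally infinite at} a vertex if that vertex has infinitely many neighbours. In answer to a question from \cite{PS}, Banks showed that this happens for a twisted Whitehead double of the trefoil. She also found the following necessary condition. Here we call $L$ a \textit{satellite} of a non-trivial knot $J$ if $L$ lies in a solid torus $V$ with core $J$ and $\partial V$ is incompressible in $E$. The \textit{winding number} is the class of $L$ in $H_1(V)$.

\begin{theorem}[\cite{Banks}]\label{banksthm}
Suppose that all taut Seifert surfaces for $L$ are connected and that $\ms(L)$ is locally infinite. Then $L$ is a winding number $0$ satellite of a torus knot, a cable knot or a composite knot.
\end{theorem}

Later, Johnson, Pelayo and Wilson studied the JSJ pieces of a knot exterior on which $\lk$ is non-zero. They showed that the taut surfaces lying in the union of these pieces span a locally finite subcomplex (\cite{JPW}). Neither result says which links have locally infinite complexes, or at which vertices. We answer both questions, with no assumption about connectedness.

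\begin{definition}
Let $T$ be an incompressible torus in $E$. The \textit{sides} of $T$ are the closures of the two components of $E\setminus T$. Call $T$ \textit{null} if $\lk$ vanishes on $\pi_1(T)$. Call $T$ \textit{active} if it is null and some taut Seifert surface for $L$ cannot be isotoped off $T$.
\end{definition}

\begin{restatable}{theorem}{mainthm}\label{maintheorem}
Let $L$ be a non-split, oriented link. Then $\ms(L)$ is locally infinite at a taut Seifert surface $R$ if and only if $R$ is disjoint from an active torus. Moreover, $\ms(L)$ is locally infinite if and only if $E$ contains an active torus.
\end{restatable}

The surface that makes $T$ active is not assumed to be near $R$ in $\ms(L)$. One such surface forces \textit{every} taut surface disjoint from $T$ to have infinitely many neighbours. The next theorem decides whether a torus is active by looking at its sides separately.

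\begin{definition}
Let $X$ be a side of a null torus $T$, and let $S$ be a surface disjoint from $T$. An annulus $A$ embedded in $X$ \textit{joins $T$ to $S$} if one boundary curve of $A$ is $A\cap S$, and the other is $A\cap T$ and is essential in $T$.

A slope $\lambda$ on $T$ is \textit{accidental in $X$} if it is the slope of an annulus in $X$ that joins $T$ to some taut Seifert surface disjoint from $T$. It is an \textit{annulus slope of $X$} if $X$ contains a properly embedded annulus that is not parallel into $T$ and has both boundary curves on $T$ with slope $\lambda$.
\end{definition}

\begin{restatable}{theorem}{slopethm}\label{slopetheorem}
Let $T$ be a null torus. Each side of $T$ has at most one accidental slope. The torus $T$ is active if and only if some slope is accidental in one side, and is either accidental in the other side or an annulus slope of it.
\end{restatable}

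If $L\subset V$ is a satellite with winding number $0$, then the accidental slope of $V\cap E$ depends only on the pair $(V,L)$. When it exists we call it the \textit{slope of the pattern}. It supplies the condition that is missing from Theorem \ref{banksthm}.

\begin{restatable}{theorem}{satellitethm}\label{satellitetheorem}
Let $R$ be a connected taut Seifert surface for $L$. Then $\ms(L)$ is locally infinite at $R$ if and only if $R$ lies in a solid torus $V$ that exhibits $L$ as a winding number $0$ satellite of a knot $J$, and one of the following holds.
\begin{itemize}
\item $J$ is a $(p,q)$ torus knot or a $(p,q)$ cable knot, and the pattern has slope $pq$.
\item $J$ is composite, and the slope of the pattern is the meridian of $V$.
\end{itemize}
If all taut Seifert surfaces for $L$ are connected, for instance if $L$ is a knot, then $\ms(L)$ is locally infinite if and only if $L$ is a satellite of one of these two kinds.
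\end{restatable}

Section \ref{slopesection} studies accidental slopes. In Section \ref{constructionsection} we prove Theorem \ref{slopetheorem} and construct infinite families of neighbours. Section \ref{finitesection} completes the proofs of Theorems \ref{maintheorem} and \ref{satellitetheorem}. It also combines them with \cite{JPW} and \cite{BanksQI} to say which knots have infinitely many taut Seifert surfaces. In Section \ref{examplesection} we show that every companion listed in Theorem \ref{banksthm} occurs, that the converse of that theorem is false, and that its connectedness hypothesis cannot be dropped.

Several of our tools come from earlier work. Spinning a Seifert surface around a torus goes back to Eisner (\cite{Eis}). Its use on a null torus, and the surgery in Lemma \ref{surgerylemma}, are taken from \cite{Banks}. The cut-and-paste in Lemma \ref{transferlemma} is a variant of Kakimizu's (\cite{Kak}). That lemma is similar in spirit to the invariance of guts proved by Agol and Zhang (\cite{AZ}), and the uniqueness of the accidental slope should be compared with Gabai's theorem on norm-reducing Dehn fillings (\cite{Gab}). The word `accidental' is borrowed from the setting of closed surfaces (\cite{IO}).

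\section{Slopes on a null torus}\label{slopesection}

The theorems are trivial for the unknot, which we now exclude. Then $E$ is irreducible and $\partial$--irreducible, and every taut Seifert surface is incompressible and has no disc components. All Seifert surfaces for $L$ have isotopic boundaries in $\partial E$. Algebraic intersection with any one of them gives $\lk$, so an incompressible torus disjoint from a Seifert surface is null. Let $\chi_L$ denote the Euler characteristic of a taut Seifert surface.

\begin{remark}\label{eulerremark}
We will use two simple observations.
\begin{enumerate}
\item Let $F\subset E$ be an oriented surface with no sphere components and with the oriented boundary of a Seifert surface. Discarding closed components shows that $\chi(F)\leq\chi_L$. If equality holds, then $F$ consists of a taut Seifert surface and some tori.
\item Let $S,S'$ be taut Seifert surfaces disjoint from a torus with sides $X,Y$. Then $(S\cap X)\cup(S'\cap Y)$ and $(S'\cap X)\cup(S\cap Y)$ are Seifert surfaces whose Euler characteristics sum to $2\chi_L$. Hence both are taut.
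\end{enumerate}
\end{remark}

\begin{proposition}[\cite{Wal} Lemma 5.3]\label{parallelprop}
Let $Q$ be a compact, orientable, irreducible $3$--manifold and let $G\subseteq\partial Q$ be an incompressible surface. An incompressible annulus properly embedded in $Q$ that is homotopic into $G$ relative to its boundary is parallel into $G$.
\end{proposition}

Let $F$ be a taut Seifert surface. Then $\pi_1(E)$ acts on the tree dual to the preimage of $F$ in the universal cover of $E$. Write $\|g\|_F$ for the translation length of $g\in\pi_1(E)$ on this tree. It depends only on the isotopy class of $F$, and it is $0$ exactly when $g$ can be freely homotoped off $F$.

\begin{definition}
A taut Seifert surface $F$ and an incompressible torus $T$ are in \textit{reduced position} if they are transverse, every curve of $F\cap T$ is essential in both, and no piece of $F$ cut along $T$ is an annulus parallel into $T$.
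\end{definition}

Minimising $|F\cap T|$ by an isotopy puts $F$ and $T$ in reduced position.

\begin{lemma}\label{treelemma}
Suppose that $F$ and $T$ are in reduced position and $F\cap T\neq\emptyset$. Let $t$ be a simple closed curve on $T$ crossing each curve of $F\cap T$ once. Then $\|t\|_F=|F\cap T|$. In particular, $F$ cannot be isotoped off $T$.
\end{lemma}
\begin{proof}
A lift of $t$ gives a $t$--invariant path in the tree, and it is enough to show that this path does not backtrack. Suppose it does, and let $Q$ be $E$ cut along $F$. Then some annulus $B$ of $T$ cut along $F$ has a spanning arc that is homotopic in $Q$, relative to its endpoints, into a copy of $F$. Since $F$ is incompressible and $\pi_2(Q)=0$, all of $B$ is homotopic into that copy relative to $\partial B$. By Proposition \ref{parallelprop}, $B$ is parallel to an annulus $B'\subset F$.

Any further pieces of $T$ in the solid torus between $B$ and $B'$ are annuli parallel to subannuli of $B'$. An innermost such subannulus, or $B'$ itself if there are none, contradicts reduced position.
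\end{proof}

\begin{lemma}\label{surgerylemma}
Let $T$ be a null torus.
\begin{enumerate}
\item Some taut Seifert surface is disjoint from $T$.
\item Suppose that a taut Seifert surface $F$ is in reduced position with $T$ and meets it in curves of slope $\lambda$. Then, for each side of $T$, the slope $\lambda$ is accidental or an annulus slope. It is accidental in at least one side.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F$ be taut and in reduced position with $T$. We may assume that $F\cap T\neq\emptyset$. Let $X,Y$ be the sides of $T$, and choose a collar $T\times\intvl$ of $T$ in $X$ that meets $F$ in vertical annuli.

As $T$ is null, the curves of $F\cap T$ are equally divided between the two orientations. Choose two adjacent curves of opposite orientations. Cut the corresponding vertical annuli off at a level $T\times\{s\}$, and connect them by a horizontal annulus in that level. Repeat this with the remaining curves, using levels successively nearer to $T$. This turns $F\cap X$ into an oriented surface $F_X$ disjoint from $T$. Construct $F_Y$ in the same way.

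We have $\chi(F_X\cup F_Y)=\chi_L$. No piece of $F$ cut along $T$ is a disc, so no spheres have been created. Thus $F_X\cup F_Y$ consists of some tori and a taut Seifert surface $S$, which proves (1).

Let $P$ be a component of $F\cap X$ that meets $T$. If $P$ becomes part of a torus, then it is an annulus with both boundary curves on $T$. By reduced position, $\lambda$ is then an annulus slope of $X$. Otherwise $S$ contains one of the horizontal annuli in $X$. Of those it contains, take the one nearest to $T$. A vertical annulus from this one to $T$ shows that $\lambda$ is accidental in $X$. The same reasoning applies to $Y$.

Finally, $F$ has no closed components, so some piece of $F$ cut along $T$ meets both $T$ and $\partial E$. This piece becomes part of $S$.
\end{proof}

The next lemma shows that an accidental slope can be seen in the complement of any taut surface that misses $T$.

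\begin{lemma}\label{transferlemma}
Let $R$ be a taut Seifert surface disjoint from a null torus $T$, and let $\lambda$ be accidental in the side $X$. Then there are a taut Seifert surface $S$ disjoint from $R\cup T$ and an annulus $A\subset X$ of slope $\lambda$ that joins $T$ to $S$ and is disjoint from $R$.
\end{lemma}
\begin{proof}
Start with any $S$ and $A$ showing that $\lambda$ is accidental. An ambient isotopy that fixes $T$ and is supported near $A$ shrinks $A$ into a small neighbourhood of $T$. After applying it to $S$ and $A$, we have $A\cap R=\emptyset$. Put $c=A\cap S$, and note that $c$ is essential in $E$.

Keeping a neighbourhood of $T\cup A$ fixed, isotope $S$ to be transverse to $R$, with $\partial S\cap\partial R=\emptyset$ and $|S\cap R|$ minimal. Then every curve of $S\cap R$ is essential in both surfaces. Indeed, otherwise an innermost disc in $S$ and a disc in $R$ form a sphere. The connected set $T\cup A$ misses this sphere and does not lie in a ball, so it misses the ball that the sphere bounds. An isotopy supported near this ball reduces $|S\cap R|$. It follows that all pieces of $S$ cut along $R$, and of $R$ cut along $S$, have $\chi\leq0$.

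Write $\widetilde{E}$ as a stack of copies $N_i$ of $E$ cut along $R$, where $N_i$ lies above the copy $R_i$ of $R$ and below the copy $R_{i+1}$. Let $\widetilde{S}$ be one of the copies of $S$ in the analogous description of $\widetilde{E}$, and let $W$ be the part of $\widetilde{E}$ on or below $\widetilde{S}$. Set
\[
S_i=(\widetilde{S}\cap N_i)\cup\overline{R_i\setminus W}\cup(R_{i+1}\cap W).
\]
This is the frontier of $(W\cap N_i)\cup\bigcup_{j<i}N_j$, so the orientations of its pieces agree. Each component of $\partial\widetilde{E}$ is an infinite annulus, and contains exactly one boundary curve of $S_i$. Push $S_i$ slightly into $N_i$, away from $R_i\cup R_{i+1}$, and project it to $E$. The result, which we still call $S_i$, is embedded, is disjoint from $R\cup T$, and has the oriented boundary of a Seifert surface. It has no sphere components, so $\chi(S_i)\leq\chi_L$.

Choose $a<b$ with $R_a\subset W\setminus\widetilde{S}$, with $R_b\cap W=\emptyset$, and with $\widetilde{S}$ between $R_a$ and $R_b$. The surfaces $S_a,\ldots,S_{b-1}$ together use each piece of $\widetilde{S}$ and of $R_{a+1},\ldots,R_{b-1}$ exactly once. Therefore
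\[
\sum_{i=a}^{b-1}\chi(S_i)=\chi(S)+(b-a-1)\chi(R)=(b-a)\chi_L.
\]
Hence each $S_i$ has Euler characteristic $\chi_L$, and consists of a taut Seifert surface and some tori.

One of the $S_i$ contains $c$, and it meets $A$ only in $c$. If $c$ lies in the Seifert surface part of this $S_i$, then we are done. If $c$ lies in a torus, then the piece of $S$ cut along $R$ that contains $c$ is an annulus with core $c$ and with boundary on $R$. Adding half of this annulus to $A$ gives an annulus that joins $T$ to $R$. In this case we replace $S$ by a parallel copy of $R$ on the side from which the annulus arrives, and shorten the annulus accordingly.
\end{proof}

\begin{lemma}\label{uniquelemma}
A side $X$ of a null torus $T$ has at most one accidental slope.
\end{lemma}
\begin{proof}
Suppose that $\lambda_1\neq\lambda_2$ are accidental in $X$. For $i=1,2$, let $A_i$ be an annulus of slope $\lambda_i$ joining $T$ to a taut Seifert surface $S_i$. By Lemma \ref{transferlemma}, we may take $S_2\cup A_2$ disjoint from $S_1$. Remove the inessential curves of $A_1\cap S_2$ by an isotopy of $A_1$, and cut $A_1$ off at the remaining curve nearest to $T$, if there is one. Both annuli now join $T$ to the incompressible surface $\Sigma=S_1\cup S_2$.

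View them as properly embedded in $X$ cut along $\Sigma$. Make them transverse, with all intersections between their boundary curves on $T$ of the same sign. The two endpoints of an arc of $A_1\cap A_2$ have opposite signs, so some such arc runs from $T$ to $\Sigma$. This arc conjugates $\lambda_1$ and $\lambda_2$ simultaneously into the fundamental group of a component of $\Sigma$. That group is free, whereas $\lambda_1$ and $\lambda_2$ generate a copy of $\mathbb{Z}^2$, a contradiction.
\end{proof}

\section{Constructing infinitely many neighbours}\label{constructionsection}

\begin{proposition}\label{crossingprop}
Let $T$ be a null torus with sides $X,Y$. Suppose that $\lambda$ is accidental in $X$, and is either accidental in $Y$ or an annulus slope of $Y$. Let $R$ be any taut Seifert surface disjoint from $T$. Then there is a taut Seifert surface $F$ that is disjoint from $R$, meets $T$, and is in reduced position with $T$.
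\end{proposition}
\begin{proof}
Take $S$ and $A\subset X$ from Lemma \ref{transferlemma}. Remove a thin neighbourhood of $A\cap S$ from $S\cap X$, and attach two parallel copies of $A$. This gives an oriented surface $F_X\subset X\setminus R$ with $\chi(F_X)=\chi(S\cap X)$. It meets $T$ in two oppositely oriented curves of slope $\lambda$. No component of $F_X$ is a disc. None is an annulus with both boundary curves on $T$, because $S$ has no torus component. Thus any component of $F_X$ that misses $\partial E$ has $\chi<0$.

If $\lambda$ is accidental in $Y$, construct $F_Y$ in the same way from a taut Seifert surface $S'$. If it is not, choose an annulus $B$ showing that $\lambda$ is an annulus slope of $Y$. Isotope $B$ to remove the inessential curves of $B\cap R$. Then $B\cap R=\emptyset$, since otherwise part of $B$ would join $T$ to $R$. Let $S'$ be a parallel copy of $R$ close enough to miss $B\cup T$, and put $F_Y=(S'\cap Y)\cup B$. Orient $B$ arbitrarily. Its boundary curves are oppositely oriented on $T$, as otherwise $B$ and an annulus in $T$ would form a Klein bottle in $\Sphere$.

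In either case, isotope $F_Y$ in a collar of $T$ disjoint from $R$ so that $F=F_X\cup F_Y$ is an oriented surface. By Remark \ref{eulerremark}(2),
\[
\chi(F)=\chi(S\cap X)+\chi(S'\cap Y)=\chi_L.
\]
A closed component of $F$ would meet $T$, and so would contain a component of $F_X$ that misses $\partial E$. It would therefore have $\chi<0$, contrary to Remark \ref{eulerremark}(1). Hence $F$ is a taut Seifert surface. The only possible annulus piece with both boundary curves on $T$ is $B$, so $F$ and $T$ are in reduced position.
\end{proof}

\slopethm*
\begin{proof}
The first claim is Lemma \ref{uniquelemma}. If $T$ is active, then Lemma \ref{surgerylemma}(2) provides the slope. Conversely, given such a slope, take $R$ from Lemma \ref{surgerylemma}(1) and $F$ from Proposition \ref{crossingprop}. By Lemma \ref{treelemma}, $F$ cannot be isotoped off $T$.
\end{proof}

When surfaces are disconnected, we must also arrange the condition on lifts in Definition \ref{msdefn}.

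\begin{lemma}\label{adjacentlemma}
In Proposition \ref{crossingprop}, $F$ can be chosen so that a lift of $E\setminus F$ to $\widetilde{E}$ meets exactly two lifts of $E\setminus R$.
\end{lemma}
\begin{proof}
Extend $F$ and $R$ across $\nhd(L)$ so that they meet only along $L$. Then $F\cup -R$ is a closed, oriented surface in $\Sphere$. Let $F_0\cup -R_0$ be a component that meets $T$, where $F_0\subseteq F$ and $R_0\subseteq R$. Both $F_0\cup(R\setminus R_0)$ and $R_0\cup(F\setminus F_0)$ are Seifert surfaces for $L$. Their Euler characteristics sum to $2\chi_L$, so both are taut.

The surface $F_0\cup -R_0$ divides $\Sphere$ into two regions. Let $h$ be $0$ on the region on its negative side and $1$ on the other. Take a close parallel copy of each component of $R\setminus R_0$, on the negative side if $h=0$ there and on the positive side if $h=1$ there. Replace $h$ by $1-h$ between each component and its copy. Let $F'$ be the union of $F_0$ and these copies. Then $F'$ is taut and disjoint from $R$, and it meets $T$ in reduced position.

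The function $h\colon E\setminus(R\cup F')\to\{0,1\}$ increases by $1$ on crossing $F'$ positively, and decreases by $1$ on crossing $R$ positively. Up to a constant, its pull-back to $\widetilde{E}$ is therefore the difference between the indices of the lifts of $E\setminus F'$ and of $E\setminus R$ that contain a given point. As $h$ takes exactly two values, $F'$ has the required property.
\end{proof}

We now spin $F$ around $T$. To tell the resulting surfaces apart we will use translation lengths, together with the classification of annuli in knot exteriors.

\begin{proposition}[see \cite{BZ} 15.26]\label{annulusprop}
A slope $\lambda$ is an annulus slope of the exterior of a non-trivial knot $J$ if and only if either $J$ is composite and $\lambda$ is the meridian, or $J$ is a $(p,q)$ torus knot or $(p,q)$ cable knot and $\lambda=pq$. In particular, the null-homologous longitude is never an annulus slope.
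\end{proposition}

\begin{proposition}\label{spinprop}
Let $F$ be a taut Seifert surface that meets a null torus $T$ and is in reduced position with it. Then there is a homeomorphism $\Psi$ of $E$, supported in an arbitrarily small neighbourhood of $T$, such that the surfaces $\Psi^{n}(F)$ for $n\in\mathbb{Z}$ lie in infinitely many isotopy classes.
\end{proposition}
\begin{proof}
Let $X,Y$ be the sides of $T$, and put the basepoint on $T$. Let $\lambda$ be the slope of $F\cap T$, and let $t$ be as in Lemma \ref{treelemma}. On the tree dual to $F$, the element $\lambda$ fixes a vertex and $t$ translates along an axis $\ell$.

We claim that $\pi_1(X)$ fixes neither end of $\ell$. Suppose that it fixes one. Signed translation towards this end gives a homomorphism $\phi\colon\pi_1(X)\to\mathbb{Z}$ with $|\phi(g)|=\|g\|_F$. Any element of $\ker\phi$ can be homotoped off $F$, and so lies in $\ker\lk$. Thus the restriction of $\lk$ to $\pi_1(X)$ is a rational multiple of $\phi$. Since $\lk(t)=0$ and $\phi(t)\neq0$, this restriction is zero. Hence $X$ contains no meridian of $L$, and so no component of $\partial E$.

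It follows that $X$ is the exterior of a non-trivial knot. A Seifert surface disjoint from $T$ misses $X$, so no slope is accidental in $X$. By Lemma \ref{surgerylemma}(2), $\lambda$ is an annulus slope of $X$. On the other hand, $H_1(X)\cong\mathbb{Z}$, $\phi\neq0$ and $\phi(\lambda)=0$, so $\lambda$ is null-homologous in $X$. This contradicts Proposition \ref{annulusprop} and proves the claim. The claim holds equally for $Y$.

Orient $\ell$ in the direction in which $t$ translates. Choose $a\in\pi_1(X)$ that does not fix the positive end of $\ell$, and $b\in\pi_1(Y)$ that does not fix the negative end. For $g\in\pi_1(E)$, let $C_g$ be the fixed subtree of $g$ if $\|g\|_F=0$, and the axis of $g$ otherwise. Then $C_a$ contains no positive ray of $\ell$, so its projection to $\ell$ is bounded above. Similarly, the projection of $C_b$ is bounded below. Therefore the distance $d_n$ between $C_a$ and $t^nC_b=C_{t^nbt^{-n}}$ tends to infinity as $n\to\infty$.

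If $C_g$ and $C_{g'}$ are disjoint and at distance $d$, then $\|gg'\|_F=\|g\|_F+\|g'\|_F+2d$ (\cite{CM} Section 1). For large $n$ this gives
\[
\|at^nbt^{-n}\|_F=\|a\|_F+\|b\|_F+2d_n.
\]
Let $\Psi$ be the Dehn twist along $T$ in the direction of $t$, supported in a collar of $T$ in $Y$. With the appropriate choice of sign, $\Psi_*$ is the identity on $\pi_1(X)$ and is conjugation by $t$ on $\pi_1(Y)$. Hence
\[
\|ab\|_{\Psi^{-n}(F)}=\|\Psi_*^n(ab)\|_F=\|at^nbt^{-n}\|_F\longrightarrow\infty.
\]
The left-hand side depends only on the isotopy class of $\Psi^{-n}(F)$.
\end{proof}

\section{Bounding the number of neighbours}\label{finitesection}

In this section we show that active tori are the only source of infinitely many neighbours. We do so by capping off Seifert surfaces, which reduces the problem to the following two results about closed surfaces.

\begin{theorem}[\cite{JO} Corollary 2.3; see also \cite{DGR} Section 1]\label{jothm}
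Let $M$ be a compact, orientable, irreducible, $\partial$--irreducible $3$--manifold in which every incompressible torus is $\partial$--parallel. Then $M$ contains only finitely many isotopy classes of closed, connected, orientable, incompressible surfaces of each genus.
\end{theorem}

\begin{proposition}[\cite{Wal} Proposition 5.4; see also \cite{Sak} Proposition 4.8]\label{productprop}
Let $\Sigma,\Sigma'$ be closed, connected, orientable, incompressible surfaces in the interior of a compact, orientable, irreducible, $\partial$--irreducible $3$--manifold. If they are transverse and isotopic, then they bound a product region. That is, there are a compact, connected surface $P$ and an embedded copy $W$ of $P\times\intvl$, with $\{x\}\times\intvl$ collapsed for each $x\in\partial P$, such that $W\cap\Sigma=P\times\{0\}$ and $W\cap\Sigma'=P\times\{1\}$.
\end{proposition}

\begin{proposition}\label{finiteprop}
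Let $R$ be a taut Seifert surface that meets every active torus. Then the taut Seifert surfaces disjoint from $R$ lie in finitely many isotopy classes.
\end{proposition}
\begin{proof}
Let $N$ be the complement in $E$ of an open product neighbourhood of $R$. Then $N$ is irreducible. Its boundary consists of two copies $R_-,R_+$ of $R$ and a union $\Gamma$ of annuli, one for each component of $L$. By Haken finiteness, there is a maximal collection $\mathcal{T}$ of disjoint, pairwise non-parallel, incompressible tori in $\Int N$. Each of these is incompressible in $E$ and null, and by hypothesis none is active.

Let $F\subset N$ be a taut Seifert surface, isotoped in $N$ to minimise $|F\cap\mathcal{T}|$. All curves of intersection are then essential. Suppose that, for some $T\in\mathcal{T}$, an annulus of $F$ cut along $T$ is parallel into $T$ in $E$. The solid torus of the parallelism misses $\partial E$, and its boundary lies in $N$. Every component of $R$ meets $\partial E$, so the solid torus lies in $N$. Pushing $F$ across it reduces $|F\cap\mathcal{T}|$, which is impossible. Thus $F$ is in reduced position with each $T\in\mathcal{T}$. As no such $T$ is active, Lemma \ref{treelemma} gives $F\cap\mathcal{T}=\emptyset$. It is therefore enough to consider surfaces in $N\setminus\mathcal{T}$.

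Let $G$ be a compact, connected, orientable surface of genus $1$ with as many boundary curves as $L$ has components. Attach $G\times\intvl$ to $N$ by identifying $\partial G\times\intvl$ with $\Gamma$, so that $G\times\{0\}$ meets $R_-$, $G\times\{1\}$ meets $R_+$, and the result is orientable. Cut along $\mathcal{T}$, and let $M$ be the component containing $G\times\intvl$. Let $N_0$ be the part of $M$ that comes from $N$.

Any taut Seifert surface $F\subset N\setminus\mathcal{T}$ lies in $N_0$, since each of its components meets $\Gamma$. We may arrange that $\partial F=\partial G\times\{s\}$ for some $s\in(0,1)$. Put $\widehat{F}=F\cup(G\times\{s\})$. This is a closed, connected surface with Euler characteristic $\chi_L+\chi(G)$. It is two-sided, because $\partial F$ and $\partial R$ are oriented in the same way.

We check that Theorem \ref{jothm} applies to these surfaces. The annuli $\Gamma$ are incompressible and divide $M$ into irreducible pieces, so $M$ is irreducible. Suppose that $D$ is a compressing disc for $\widehat{F}$ or for $\partial M$, chosen to minimise $|D\cap\Gamma|$. There are no closed curves in $D\cap\Gamma$. The surface containing $\partial D$ meets each annulus of $\Gamma$ in at most one curve, so any arc of $D\cap\Gamma$ cuts off a disc from $\Gamma$. Surgery along an outermost such disc would give a compressing disc with fewer intersections. Hence $D\cap\Gamma=\emptyset$. This is impossible, since $F$, $R_\pm$, $\mathcal{T}$ and the levels of $G\times\intvl$ are incompressible in the pieces containing them.

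Next take an incompressible torus in $M$, and isotope it to meet $\Gamma$ in essential curves. It meets $G\times\intvl$ in incompressible annuli. As $\chi(G)<0$, these are homotopic into $\partial G\times\intvl$ relative to their boundaries. By Proposition \ref{parallelprop}, the torus can be isotoped into $N_0$. It is then $\partial$--parallel in $M$, by the maximality of $\mathcal{T}$. Thus the surfaces $\widehat{F}$ lie in finitely many isotopy classes in $M$.

It remains to show that if $\widehat{F}$ and $\widehat{F}'$ are isotopic, then so are $F$ and $F'$. Isotope $F'$ in $N_0$ to minimise $|F\cap F'|$, subject to the surfaces being transverse and $\partial F'$ being a level $\partial G\times\{s'\}$ with $s'\neq s$. We allow both $s'<s$ and $s'>s$. This does not alter the isotopy class of $\widehat{F}'$, and we have $\widehat{F}\cap\widehat{F}'=F\cap F'$.

Let $W$ and $P$ be given by Proposition \ref{productprop}. Since $W$ misses $\partial M$, its intersection with $G\times\intvl$ is either empty or the whole region between the levels $s$ and $s'$. In the second case, $W\cap\Gamma$ consists of incompressible annuli running from $P\times\{0\}$ to $P\times\{1\}$. We may choose the product structure to make these vertical (\cite{Wal} Section 3). In both cases, then, $W\cap N_0$ is a union of products between $F$ and $F'$.

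If $\partial P\neq\emptyset$, pushing $F'$ across $W\cap N_0$ and slightly beyond reduces $|F\cap F'|$. This either fixes $\partial F'$ or moves all of it to a level on the other side of $s$, so it contradicts minimality. Hence $P$ is closed. Then $\partial W=\widehat{F}\cup\widehat{F}'$, and $W\cap N_0$ is a parallelism between $F$ and $F'$.
\end{proof}

\mainthm*
\begin{proof}
If $R$ meets every active torus, then it has finitely many neighbours by Proposition \ref{finiteprop}.

Suppose instead that $R$ is disjoint from an active torus $T$. By Theorem \ref{slopetheorem}, we may apply Proposition \ref{crossingprop} and Lemma \ref{adjacentlemma} to obtain a surface $F$. Take $\Psi$ from Proposition \ref{spinprop}, with support disjoint from $R$. Since $\Psi$ fixes $R$, each surface $\Psi^n(F)$ is equal or adjacent to $R$ in $\ms(L)$. These surfaces represent infinitely many vertices.

The last statement follows because, by Lemma \ref{surgerylemma}(1), every active torus is disjoint from some taut Seifert surface.
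\end{proof}

\begin{remark}
Proposition \ref{finiteprop} counts all taut surfaces disjoint from $R$, while the surfaces $\Psi^n(F)$ satisfy the condition on lifts. This is why the theorem holds for both definitions of adjacency.
\end{remark}

Let $L\subset V$ be a satellite. Then $\partial V$ is null exactly when the winding number is $0$. In that case, by Lemma \ref{surgerylemma}(1), the taut Seifert surfaces disjoint from $\partial V$ are those of greatest Euler characteristic among the Seifert surfaces in $V$. So the slope of the pattern depends only on $(V,L)$, as stated in the introduction.

\satellitethm*
\begin{proof}
Let $T$ be an incompressible torus disjoint from $R$. As $R$ is connected, one side $Y$ of $T$ misses $R\cup\partial E$. Since $T$ is incompressible, $Y$ is not a solid torus. Hence $Y$ is the exterior of a non-trivial knot $J$, and $T$ bounds a solid torus $V\supset R$ with core $J$. The winding number is $0$ because $R\subset V$.

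No slope is accidental in $Y$. By Theorem \ref{slopetheorem}, $T$ is active if and only if the pattern has a slope and this is an annulus slope of $Y$. Both statements now follow from Proposition \ref{annulusprop} and Theorem \ref{maintheorem}.
\end{proof}

For a knot $K$, let $m(K)$ be the number of JSJ pieces of its exterior on which $\lk$ is non-zero and is not induced by a fibration over the circle. By \cite{JPW} and \cite{BanksQI}, $\ms(K)$ is quasi-isometric to $\mathbb{Z}^{n}$, where $n=\max(m(K)-1,0)$. A connected graph is finite exactly when it is bounded and locally finite, so we obtain the following.

\begin{corollary}
A knot $K$ has infinitely many isotopy classes of minimal genus Seifert surfaces if and only if either $m(K)\geq2$ or $K$ is a satellite of one of the two kinds in Theorem \ref{satellitetheorem}.
\end{corollary}

\section{Some knots and links with locally infinite $\ms$}\label{examplesection}

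For a hyperbolic pattern there is only one torus to check.

\begin{proposition}\label{hyperbolicprop}
Let $L\subset V$ be a winding number $0$ satellite of $J$, and suppose that $\Int(V)\setminus L$ is hyperbolic. Then $\ms(L)$ is locally infinite if and only if the pattern has a slope and this is an annulus slope of the exterior of $J$.
\end{proposition}
\begin{proof}
By Theorem \ref{slopetheorem}, the stated condition holds exactly when $\partial V$ is active. Since $V\cap E$ contains no essential annulus or torus, any null torus can be isotoped to lie outside $V$. If $\partial V$ is not active, then every taut Seifert surface can be isotoped into $V$, and so no torus is active. Now apply Theorem \ref{maintheorem}.
\end{proof}

Let $\lambda$ be a slope on $\partial V$ that meets the meridian once. Take an annulus of slope $\lambda$ on a torus in $V$ parallel to $\partial V$, and plumb a small Hopf band onto its inner side. The boundary of the resulting genus $1$ surface is the \textit{Whitehead pattern with framing $\lambda$}. Its exterior in $V$ is homeomorphic to the exterior of the Whitehead link, which is hyperbolic. By construction, an annulus of slope $\lambda$ joins $\partial V$ to the surface. When $V$ has core $J$ and $\lambda=n$, the knot is an $n$--twisted Whitehead double of $J$.

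\begin{corollary}
Let $K$ be an $n$--twisted Whitehead double of a non-trivial knot $J$. Then $\ms(K)$ is locally infinite if and only if $J$ is a $(p,q)$ torus knot or a $(p,q)$ cable knot and $n=pq$.
\end{corollary}
\begin{proof}
As $K$ is non-trivial, the genus $1$ surface above is taut. So the pattern has slope $n$, and by Lemma \ref{uniquelemma} it has no other. Apply Propositions \ref{hyperbolicprop} and \ref{annulusprop}.
\end{proof}

Thus the converse of Theorem \ref{banksthm} is false, and the twisting in Banks's example is the only one that works for her companion. The corollary also shows that every torus knot and every cable knot occurs in Theorem \ref{satellitetheorem}. The same is true of composite knots.

\begin{proposition}
Every composite knot $J$ has a genus $1$ satellite $K$ with winding number $0$ whose pattern has meridional slope. In particular, $\ms(K)$ is locally infinite.
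\end{proposition}
\begin{proof}
Let $V$ be a solid torus with core $J$. On a torus in $V$ parallel to $\partial V$, take an annulus whose core $\mu$ is a meridian. Connect its two boundary curves by a band that lies on the inner side of this torus and runs twice around $V$, so that the result is a once-punctured torus $R$. Let $K=\partial R$, and let $c\subset R$ be a curve that runs along the band and crosses $\mu$ once.

The outward push-off of $\mu$ has linking number $0$ with $\mu$ and $\pm2$ with $c$. The inward push-off therefore has odd linking number with $c$. So the Seifert matrix of $R$ is non-singular, $K$ has genus $1$, and $R$ is taut. In particular $\mu$ is essential in the exterior of $K$, and hence $\partial V$ is incompressible. A meridional annulus joins $\partial V$ to $R$ along $\mu$, and Theorem \ref{satellitetheorem} applies.
\end{proof}

Finally, a slope can be accidental in both sides of a torus. In this case no companion knot is needed.

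\begin{theorem}
There is a non-split link $L$ with two components such that $\ms(L)$ is locally infinite and every essential torus in $E$ is unknotted in $\Sphere$. In particular, the conclusion of Theorem \ref{banksthm} fails for $L$.
\end{theorem}
\begin{proof}
Let $T$ be an unknotted torus, dividing $\Sphere$ into solid tori $V_1$ and $V_2$. Let $\lambda$ be a slope on $T$ that meets the meridian of each $V_i$ once. In $V_i$ take a Whitehead pattern $K_i$ with framing $\lambda$, together with its genus $1$ surface $R_i$. Put $L=K_1\cup K_2$.

Both sides of $T$ in $E$ are hyperbolic. Hence $L$ is non-split, $T$ is incompressible, and every incompressible torus in $E$ is either isotopic to $T$ or $\partial$--parallel. Each of these tori separates $K_1$ from $K_2$, so $L$ is not a satellite of any knot.

The torus $T$ is null, since it misses $R_1\cup R_2$. By Lemma \ref{surgerylemma}(1), some taut Seifert surface is disjoint from $T$. This surface has two components, each with one boundary curve, and neither is a disc. So $\chi_L\leq-2$, and $R_1\cup R_2$ is taut. Thus $\lambda$ is accidental in both sides of $T$. By Theorems \ref{slopetheorem} and \ref{maintheorem}, $\ms(L)$ is locally infinite at $R_1\cup R_2$.
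\end{proof}

\end{document}
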